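\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Self-trapped photorefractive lattices of arbitrary orientation and power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anisotropic nonlocal model of a biased photorefractive
crystal supports two-dimensional out-of-phase lattices at every angle to the
crystal axis. For coupling strengths $\Gamma\le1$, each family extends from the
linear limit to arbitrarily high power and never degenerates into stripes. For
any coupling, we classify the low-power lattices and show that they are weakly
unstable. In particular, the diamond family starts from two standing waves with
amplitude ratio $\sqrt2$, so its nodal lines do not form a chessboard.
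\end{abstract}

\maketitle

A periodic light pattern in a self-focusing medium can be a mode of the very
index grating that it writes. Such self-trapped waves offer a way to induce
photonic lattices when the writing beam itself propagates nonlinearly. Arrays
with alternating phase are of special interest, because they were found to be
robust in simulations of both isotropic~\cite{Kartashov} and
anisotropic~\cite{Petrovic} media.

In a biased photorefractive crystal, the response is nonlocal and depends on
direction~\cite{ZA}. Desyatnikov {\em et al.}~\cite{D05} computed and observed
two out-of-phase lattices in this medium: a {\em square} one, aligned with the
$c$-axis, and a {\em diamond} one, turned by $45^\circ$. They traced both
families numerically at the coupling $\Gamma=1$ and reported the band
$[-2,\Gamma-2]$ for the propagation constant. Later numerical and experimental
work added triangular and vortex lattices~\cite{D06} and measured the induced
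index~\cite{Terhalle,Allio}. The mathematical study of the model by
Bid\'egaray-Fesquet and Saut~\cite{BS} concerns the Cauchy problem and localized
waves. We know of no existence proof for the diamond lattice or for lattices at
intermediate angles. The difficulty is that no variational principle is known
for the model, and the cell edges of a tilted lattice are not mirror lines of
the medium. The problem thus cannot be reduced to one cell with zero boundary
values, and symmetry does not prevent the sites from merging into stripes.

In this Letter, we establish the existence of these lattices for {\em all
orientations and all powers} when $0<\Gamma\le1$, a range that includes the
families computed in Ref.~\cite{D05}. The main step is to show that stripes,
however strongly saturated, admit no stationary transverse deformation with the
lattice periods. We also describe the low-power lattices and their instability
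for every $\Gamma>0$.

The envelope $E$ and the space-charge potential $\varphi$ obey~\cite{ZA,D05,BS}
\be\label{model}
i\partial_zE+\nabla_\perp^2E+\Gamma\varphi_xE=0,\qquad
\nabla_\perp\cdot[(1+I)\nabla_\perp\varphi]=\partial_xI,\qquad I=|E|^2,
\ee
with $x$ along the $c$-axis. We scale the site spacing to $\pi$, so that
$\Gamma>0$ is proportional to the bias field and to the squared physical
spacing. For a tilt angle $\theta$, let $X=x\cos\theta+y\sin\theta$ and
$Y=y\cos\theta-x\sin\theta$. We seek $E=Ue^{ikz}$ with real $U\not\equiv0$,
periodic $\varphi$, and
\be\label{class}
U(X+\pi,Y)=U(X,Y+\pi)=-U(X,Y),\qquad U(-X,-Y)=U(X,Y).
\ee
Below, $\av{\cdot}$ is the mean over a period,
$\av{F,G}=\av{F\cdot\overline G}$, and $\|F\|^2=\av{F,F}$. The mean intensity
$\bar I=\av{U^2}$ gives the power $P=4\pi^2\bar I$ of Ref.~\cite{D05}. The linear
modes of class (\ref{class}) have $k=-2,-10,-18,\dots$, and we select the first
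band by requiring $k>-6$ throughout. Put $s=X-Y$ and $t=X+Y$. A {\em stripe} is a
solution that depends on $s$ only or on $t$ only. A {\em lattice} is a solution
that is not a function of any single linear coordinate. Our results hold for
every $\theta$.

(i) {\em For any $\Gamma>0$ and sufficiently small $\bar I$, there is exactly one
lattice, up to its sign and the shift $t\to t+\pi$. It has the form}
\be\label{small}
U=\sqrt{\bar I}\,[a\cos s-b\cos t+O(\bar I)],\qquad
k=-2+\lambda\Gamma\bar I+O(\bar I^2),
\ee
\be\label{ab}
a^2=1+\tfrac13\sin2\theta,\qquad b^2=1-\tfrac13\sin2\theta,\qquad
\lambda=\tfrac1{24}(15+\sin^22\theta).
\ee

(ii) {\em For $0<\Gamma\le1$, this branch is part of a connected set of smooth
lattices on which $P$ takes every positive value. On this set $-2<k<\Gamma-2$.}

(iii) {\em For any $\Gamma>0$ and sufficiently small $\bar I$, the lattice
(\ref{small}) has bounded linear perturbations that grow exponentially at the
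rate $\sqrt{\lambda(1-\lambda)}\,\Gamma\bar I+O(\bar I^2)$.}

We first locate the band. Multiplying the potential equation by $\varphi$, as in
the energy estimate of Ref.~\cite{BS}, gives
$\av{(1+I)|\nabla_\perp\varphi|^2}=\av{I\varphi_x}$. Hence
\be\label{band}
\|(k-\tfrac12\Gamma-\nabla_\perp^2)U\|^2
=\Gamma^2\|(\varphi_x-\tfrac12)U\|^2
\le\Gamma^2\left(\tfrac14\|U\|^2-\|\nabla_\perp\varphi\|^2\right).
\ee
By Parseval's identity, $-\Lambda\le k\le\Gamma-\Lambda$ for some eigenvalue
$\Lambda$ of $-\nabla_\perp^2$ present in $U$. For $\Gamma<4$ and $k>-6$, this
forces $\Lambda=2$. Then $U$ contains $\cos s$ or $\cos t$, so it is either a
stripe or a lattice. For a lattice $\varphi$ is not constant, since otherwise
$\partial_xI=0$. The inequalities are therefore strict: $-2<k<\Gamma-2$.

From now on, $\nabla$ and $\Delta$ refer to $\bm r=(s,t)$. Define the unit vector
$\bm c=(c_1,c_2)$ by $c_{1,2}=(\cos\theta\pm\sin\theta)/\sqrt2$, and let
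$\gamma=\Gamma/2$, $\mu=(\Gamma-k)/2$, $\sigma=1+U^2$, and
$\psi=\bm c\cdot\bm r-\sqrt2\varphi$. Then $\varphi_x=1-\bm c\cdot\nabla\psi$, and
the stationary equations become
\be\label{stat}
-\Delta U+\gamma(\bm c\cdot\nabla\psi)U=\mu U,\qquad
\nabla\cdot(\sigma\nabla\psi)=0 .
\ee

To prove (i), write $U=\sqrt{\bar I}\,u$. By Eq.~(\ref{band}), $k$ is bounded and
$u$ is bounded in $H^2$, hence in the space $\mathcal X$ of real $C^{1/2}$
functions satisfying (\ref{class}). By Schauder theory, $\varphi_x\in C^{1/2}$
depends smoothly on $I\in C^{1/2}$, and
$\varphi_x=\bar I\,\mathcal M(u^2)+O(\bar I^2)$. Here $\mathcal M$ annihilates
constants and multiplies $e^{i\bm\xi\cdot\bm r}$ by
$(\bm c\cdot\bm\xi)^2/|\bm\xi|^2$. Its multipliers at two orthogonal wave vectors
add up to one. Every solution of small power thus has $k=-2+\lambda\Gamma\bar I$
with bounded $\lambda$, and $u=a\cos s-b\cos t+O(\bar I)$. The implicit function
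theorem determines the part of $u$ orthogonal to the two cosines as a smooth
function of $(a,b,\lambda,\bar I)$. Projection onto the cosines gives, up to
smooth $O(\bar I)$ terms,
\be\label{red}
a\left(\lambda-\tfrac14c_1^2a^2-\tfrac12b^2\right)=0,\qquad
b\left(\lambda-\tfrac14c_2^2b^2-\tfrac12a^2\right)=0,\qquad a^2+b^2=2 .
\ee
The four roots with $ab=0$ are simple, because $c_j^2/2\ne1$. They continue to
stripes, since the same reduction works for functions of one variable. For
$ab\ne0$, Eqs.~(\ref{red}) form a nonsingular linear system for
$(a^2,b^2,\lambda)$, with solution (\ref{ab}). Hence there are exactly four
further solutions. They are nondegenerate and are related by the two stated
symmetries, which proves (i).

This corrects the picture in Ref.~\cite{D05}, where both families were described
as bifurcating from $\sin X\sin Y$. That is so only if $\sin2\theta=0$. The
diamond family starts from $\sqrt2\cos(\sqrt2x)-\cos(\sqrt2y)$. Its nodal lines
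do not cross, and sites of equal phase are joined by faint bridges perpendicular
to the $c$-axis. In the linear limit, the intensity at the middle of a bridge is
$17-12\sqrt2\approx2.9\%$ of the peak value.

At higher power, the family could end by joining a stripe. Bifurcations of this
kind occur for line solitons of the Davey--Stewartson system~\cite{GSW}, which is
the weak-intensity limit of Eqs.~(\ref{model}). We exclude them by the following
statement.

(iv) {\em For $0<\Gamma\le1$, Eqs.~(\ref{stat}) linearized about a stripe $U(s)$
of any amplitude have no nonzero solution $w(s)e^{int}$ with integer $n\ne0$ and
$w(s+\pi)=(-1)^{n+1}w(s)$.}

The same then holds for stripes $U(t)$, by exchanging $c_1$ and $c_2$. We begin
the proof with the stripe profile. For a stripe, $\nabla\psi=(c_1\rho,c_2)$, where
$\rho=J/\sigma$ and $J=1/\av{1/\sigma}$. Thus
\be\label{ode}
-U''+g\rho U=\nu U,\qquad g=\gamma c_1^2\le\tfrac12,\qquad
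\nu=\mu-\gamma c_2^2\le\tfrac32 .
\ee
By symmetry, $U$ vanishes on $\pi/2+\pi\mathbb Z$. By Sturm's comparison theorem
its zeros are more than $\pi/2$ apart, so there are no others. Take $A=U(0)>0$
and $\sigma_0=1+A^2$. The first integral of Eq.~(\ref{ode}) is
\be\label{omega}
U'^2=\omega^2(\sigma_0-\sigma),\qquad \omega^2=\nu-gJh(\sigma),\qquad
h(\sigma)=\frac{\ln(\sigma_0/\sigma)}{\sigma_0-\sigma}.
\ee
Since $h$ decreases, $\omega^2$ is nondecreasing in $\sigma$. It is positive at
the simple zeros of $U$, hence everywhere. Therefore $U=A\cos\vartheta$, with
$\vartheta'=\omega>0$ and $\vartheta(s+\pi)=\vartheta(s)+\pi$. Set
$m=U/\sqrt\sigma$. Using $\vartheta$ as the integration variable, we get
\be\label{means}
\av\omega=1,\qquad\av{\omega U^2}=\tfrac12A^2,\qquad
\av{\omega/\sigma}=1-\av{\omega m^2}=\sigma_0^{-1/2}.
\ee
Chebyshev's inequality for monotone functions of $\sigma$ gives
$\av{\omega/\sigma}\le\av\omega\av{1/\sigma}$, that is, $J\le\sqrt{\sigma_0}$.

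With $\sigma_0=e^{2\ell}$, it follows that
$\max\omega^2-\min\omega^2\le g(\ell/\sinh\ell-e^{-\ell})\le g/2$. The last step
is the inequality $\Phi(\ell)=\sinh\ell+1-e^{-2\ell}-2\ell\ge0$. To check it,
note that $\Phi'$ is convex, $\Phi'(0)=1$, $-0.008<\Phi'(1.2)<0<\Phi'(1.3)$, and
$\Phi''(1.2)>0$. On $[0,1.2]$, $\Phi$ thus rises from zero and then falls to
$\Phi(1.2)>0.018$. Afterwards it loses less than $0.001$. Since $\omega$ takes
the value $1$, we conclude that
\be\label{range}
|\omega^2-1|\le\tfrac12g\le\tfrac14,\qquad
\max\omega^2\le\tfrac43\min\omega^2 .
\ee

The local part of the linearized operator is
$H=-\partial_s^2+g\rho(1-2m^2)-\nu$. Its potential becomes unbounded as
$A\to\infty$, but the substitution $w=\omega f$ removes the singularity. Indeed,
$HU'=0$ with $U'=-A\omega\sin\vartheta$, which gives
$H\omega=-\omega^3+3\omega\omega'\cot\vartheta$. By Eq.~(\ref{omega}),
\be\label{Homega}
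H\omega=-(\omega^2+gq)\,\omega,\qquad q=3JU^2|h'(\sigma)| .
\ee
Let $\delta=\sigma/\sigma_0$, so that
$|h'|=(1/\delta-1+\ln\delta)/(\sigma_0-\sigma)^2$. The elementary bounds
$2(1-\delta)/(1+\delta)\le-\ln\delta\le(1-\delta^2)/(2\delta)$ give
$1/(2\sigma\sigma_0)\le|h'|\le1/[\sigma(\sigma+\sigma_0)]$. Hence
\be\label{q}
\frac{3Jm^2}{2\sigma_0}\le q\le\frac{3m^2}{2\sqrt\sigma}
=\tfrac32m^2\sqrt{1-m^2}\le\frac1{\sqrt3}.
\ee

We turn to the nonlocal part. By complex conjugation we may take $n\ge1$. Let
$D=(\partial_s,in)$. On $2\pi$-periodic vector functions, let $\Pi$ be the
orthogonal projection onto the fields $\sqrt\sigma D\eta$, $\eta\in H^1$, and let
$Q=1-\Pi$. The perturbation $\eta e^{int}$ of $\psi$ obeys
$D\cdot(\sigma D\eta+2Uw\nabla\psi)=0$, which means
$\sqrt\sigma D\eta=-2\Pi(mw\nabla\psi)$. The linearized equation is therefore
\be
\mathcal Lw\equiv(H+n^2-2\gamma c_2^2m^2)w
+2\gamma m\,\bm c\cdot Q(mw\nabla\psi)=0 .
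\ee
Put $p=m\omega$ and $Rf=Q[p(\rho-1)f\bm e_1]$, where $\bm e_{1,2}$ are the
coordinate vectors. By Eq.~(\ref{Homega}), the form
$\B(f,\tilde f)=\av{\mathcal L(\omega f),\omega\tilde f}$ equals
\be\label{form}
\B(f,\tilde f)=\av{\omega f',\omega\tilde f'}
+\av{(n^2-\omega^2-gq-2\gamma c_2^2m^2)\,\omega f,\omega\tilde f}
+2\gamma\av{Q(pf\bm c)+c_1Rf,\,p\tilde f\bm c}.
\ee
Only the term with $R$ is non-Hermitian.

To bound $R$ uniformly in $A$, split $\rho-1=\chi+(\rho-2)_+$, where
$|\chi|\le1$. Define
$\Theta(s)=\int_0^s U\omega\sigma^{-1}(\rho-2)_+\,ds'$. This function is odd and
satisfies $\Theta(\pi-s)=\Theta(s)$, so it is periodic. It vanishes where
$\sigma\ge J/2$, and identically if $J\le2$. Elsewhere, using
$U\omega\,ds=d\sqrt{\sigma_0-\sigma}$ on $(0,\pi/2)$ and
$\sigma_0-J/2\ge(J-1)^2$, we find
\[
|\Theta|=\int_\sigma^{J/2}\frac{(J/\sigma'-2)\,d\sigma'}
{2\sigma'\sqrt{\sigma_0-\sigma'}}
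\le\frac{J/\sigma-2}{2(J-1)}\le\frac{J-2}{2(J-1)\sigma}.
\]
Now $\av{1/\sigma}=1/J$ and $(J-2)^2\le\frac4{27}(J-1)^3$ for $J\ge2$. Also
$\|p\|^2\ge\av{\omega^2}\av{m^2}\ge1-1/J$ by Chebyshev's inequality. Thus
$S=\sqrt\sigma\,\Theta$ satisfies
\be\label{S}
|S|\le\frac1{2\sqrt\sigma},\qquad\|S\|^2\le\frac{\|p\|^2}{27}.
\ee
Since $Q$ annihilates $\sqrt\sigma D(\Theta f)=p(\rho-2)_+f\bm e_1+SDf$, we have
\be\label{R}
Rf=QF_f,\qquad F_f=p\chi f\bm e_1-SDf,\qquad
\|F_f\|^2\le\|\omega f\|^2+\tfrac13\|\omega Df\|^2 .
\ee
For the last bound, the Cauchy--Schwarz inequality with $m^2+1/\sigma=1$ gives
$|F_f|^2\le|\omega f|^2+\frac14|Df|^2$, and $\omega^2\ge3/4$.

Completing the square shows that, for $\tilde f=f$, the last term of
Eq.~(\ref{form}) has real part at least $-\frac12g\|Rf\|^2$.
Equations (\ref{range}), (\ref{q}), and (\ref{R}) then give
\be\label{coer}
\re\B(f,f)\ge\left(1-\frac g6\right)\|\omega Df\|^2
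-\left(1+g+\frac g{\sqrt3}+2\gamma c_2^2\right)\|\omega f\|^2 .
\ee
As $g+\gamma c_2^2=\gamma\le1/2$, the right-hand side is at least
$(\frac{11}{12}n^2-2)\|\omega f\|^2$. This proves (iv) for $n\ge2$.

For $n=1$, $f$ is $\pi$-periodic and the form is indefinite. Write $f=f_0+v$,
with $f_0$ constant and $\av{\omega^2v}=0$. Multiplying by a phase, we may assume
$f_0\ge0$. Split $v=v_e+v_o$ into even and odd parts, and set
$K_{e,o}=\|\omega v_{e,o}'\|$. Poincar\'e's inequality and Eq.~(\ref{range}) give
$\|\omega v\|^2\le\|\omega(v-\av v)\|^2\le\frac13\|\omega v'\|^2$, and likewise
for each part. From Eq.~(\ref{coer}),
\be\label{vv}
\re\B(v,v)\ge\left(1-\tfrac34g-\tfrac23\gamma c_2^2\right)\|\omega v'\|^2
\ge\tfrac58(K_e^2+K_o^2).
\ee
If $\mathcal L(\omega f)=0$, then
\be\label{test}
0=\re\B(f,v-f_0)=\re\B(v,v)-f_0^2\re\B(1,1)+f_0\re[\B(1,v)-\B(v,1)].
\ee
The Hermitian terms cancel in the last bracket. Moreover, $Q$ commutes with the
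reflection $(F_1,F_2)(s)\mapsto(F_1,-F_2)(-s)$, so terms of opposite parity drop
out. With $T(f,\tilde f)=2\av{Q(p\rho f\bm e_1),p\tilde f\bm e_1}$ and
$T_0=T(1,1)$, we obtain
\begin{align}
-\B(1,1)&=\av{\omega^4-\omega^2}+g\av{q\omega^2}-gT_0
+2\gamma c_2^2\|\Pi(p\bm e_2)\|^2,\label{diag}\\
\re[\B(1,v)-\B(v,1)]&=g\re[T(1,v_e)-T(v_e,1)]
+2\gamma c_1c_2\re[\av{R1,pv_o\bm e_2}-\av{Rv_o,p\bm e_2}].\label{off}
\end{align}

We estimate $T$ by the maximum principle. One checks directly that
$2Q(p\rho f\bm e_1)=\sigma^{-1/2}(\zeta,i\zeta')$, where $\zeta$ is the periodic
solution of
\be\label{zeta}
-(\zeta'/\sigma)'+\zeta/\sigma=2JU\omega f/\sigma^2 .
\ee
Thus $T(f,\tilde f)=\av{U\omega\zeta/\sigma,\tilde f}$. For even $\pi$-periodic
$f$, $\zeta$ is even and $\pi$-antiperiodic, so $\zeta(\pm\pi/2)=0$. Hence
$f\ge0$ implies $U\zeta\ge0$. On such functions, $T(1,\cdot)$ and $T(\cdot,1)$
are therefore positive functionals with the same total mass $T_0$.

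The profile $U$ supplies a supersolution of Eq.~(\ref{zeta}), because
\[
-(U'/\sigma)'+U/\sigma=\beta U/\sigma^2,\qquad
\beta=(\nu+1)\sigma-gJ+2\omega^2(\sigma_0-\sigma).
\]
Here $\nu=\max\omega^2+gJ/\sigma_0\ge1+gJ/\sigma_0$ and
$gJ/\sigma_0\le\sqrt\delta/2$. Consequently,
\begin{align*}
\frac\beta{2\sigma_0}-\frac45\omega
&\ge(1-\delta)\,\omega(\omega-\tfrac45)+\delta(1-\tfrac45\omega)
-\tfrac14(1-\delta)\sqrt\delta\\
&\ge\sqrt{\delta(1-\delta)}
\left[2\sqrt{\omega(\omega-\tfrac45)(1-\tfrac45\omega)}-\tfrac14\right]\ge0 .
\end{align*}
The last step holds because the product under the root is log-concave on
$[\sqrt3/2,\sqrt5/2]$ and exceeds $0.017>1/64$ at both ends. For $f=1$,
comparison now gives $\zeta\le5JU/(4\sigma_0)$ on $(-\pi/2,\pi/2)$. Therefore
\be\label{T0}
T_0\le\tfrac54\tau,\qquad
\tau\equiv\frac J{\sigma_0}\av{\omega m^2},\qquad
0<\tau\le\sigma_0^{-1/2}(1-\sigma_0^{-1/2})\le\tfrac14 .
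\ee

In Eq.~(\ref{diag}), $\av{\omega^4}\ge\av{\omega^2}^2\ge\av{\omega^2}$, and
$\av{q\omega^2}\ge\frac32\tau$ by Eq.~(\ref{q}) and Chebyshev's inequality. For
the last term, project $p\bm e_2$ onto $\sqrt\sigma DU$. Equation (\ref{range})
gives $U'^2+U^2\le2A^2\omega/\sqrt3$ and
$\|p\|^2\le\frac{\sqrt5}2\av{\omega m^2}\le\frac{\sqrt5}2A^2/(2+A^2)$. With
Eq.~(\ref{means}),
\[
\|\Pi(p\bm e_2)\|^2\ge\frac{\av{\omega U^2}^2}{\av{\sigma(U'^2+U^2)}}
\ge\frac{\sqrt3}4\,\frac{A^2}{2+A^2}\ge\frac38\|p\|^2 .
\]
Altogether,
\be\label{11}
-\B(1,1)\ge\tfrac14g\tau+\tfrac34\gamma c_2^2\|p\|^2 .
\ee

It remains to bound Eq.~(\ref{off}). From
$\omega^{-2}\le\frac{16}{15}(2-\omega^2)$ we get $\av{\omega^{-2}}\le16/15$. The
positivity of $T$ then yields
\be\label{even}
|\re[T(1,v_e)-T(v_e,1)]|\le T_0\int_0^{\pi/2}|v_e'|\,ds
\le\frac{2\pi}{\sqrt{15}}T_0K_e\le2.1\,\tau K_e .
\ee
Since $2Q-1$ is unitary, $|\av{QF,G}|\le\frac12(|\av{F,G}|+\|F\|\|G\|)$. By
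Eqs.~(\ref{S}) and (\ref{R}), $\|F_1\|^2\le\frac{28}{27}\|p\|^2$ and
$\|F_{v_o}\|^2\le\frac79K_o^2$. Also $\|pv_o\|\le K_o/\sqrt3$ and
$\|Sv_o\|\le K_o/3$. Hence
\be\label{odd}
|\av{R1,pv_o\bm e_2}|+|\av{Rv_o,p\bm e_2}|
\le\left(\frac{1+\sqrt{28}}{18}+\frac{1+\sqrt7}6\right)\|p\|K_o
\le0.96\,\|p\|K_o .
\ee
Insert Eqs.~(\ref{vv}) and (\ref{11})--(\ref{odd}) into Eq.~(\ref{test}) and
minimize over $K_e$ and $K_o$. The result is
\be
0\ge f_0^2\left[g\tau\left(\tfrac14-1.764\,g\tau\right)
+\gamma c_2^2\|p\|^2\left(\tfrac34-1.475\,g\right)\right].
\ee
The bracket is positive, because $g\tau\le1/8$, $g\le1/2$, and
$g+\gamma c_2^2>0$. So $f_0=0$, and Eqs.~(\ref{vv}) and (\ref{test}) give $v=0$.
This proves (iv).

We can now continue the lattices in power. Let $\Gamma\le1$. The solutions with a
given $\bar I$ are the fixed points of
\be\label{map}
(u,\mu)\mapsto\left((-\Delta)^{-1}[(\mu-\gamma\,\bm c\cdot\nabla\psi)u],\
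\mu+\av{u^2}-1\right)
\ee
in $\mathcal X\times\mathbb R$, where $\psi$ corresponds to
$\sigma=1+\bar Iu^2$. This map is compact by Schauder theory. Equation
(\ref{band}) keeps $k$ away from $-6$. Together with elliptic regularity, it also
bounds every derivative of $u$ when $\bar I$ is bounded. The solution set is thus
compact over each compact interval of $\bar I>0$, and the stripes form a closed
subset of it.

The lattices form a closed subset too. Suppose that lattices $U_j$ tend to a
stripe $U(s)$. By translation invariance,
$w_j=\partial_tU_j/\|\partial_tU_j\|$ solves the equations linearized about
$U_j$, and it has zero mean in $t$. These equations bound $w_j$ in $H^2$ and the
associated zero-mean potentials in $H^1$. A subsequence therefore converges to a
solution of the equations linearized about $U(s)$, with unit norm and zero mean
in $t$. One of its Fourier components contradicts (iv). Stripes $U(t)$ are
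excluded in the same way.

Fix a small $\varepsilon>0$. Let $\mathcal C$ be the connected component, in
$\bar I\ge\varepsilon$, of the solution (\ref{small}) at $\bar I=\varepsilon$. By
the above, it consists of lattices only. The Leray--Schauder continuation
principle~\cite{LS,Rab} states that, if such a component is compact, the
fixed-point indices of its points at $\bar I=\varepsilon$ sum to zero. These
points are among the four nondegenerate lattices of (i), each of index $\pm1$.
Their indices are equal, because the linear symmetries that relate them commute
with the map (\ref{map}). The sum cannot vanish, so $\mathcal C$ is not compact
and reaches every $\bar I\ge\varepsilon$. Together with the local branch and
Eq.~(\ref{band}), this proves (ii).

To examine stability at low power, put $E=(U+w_1+iw_2)e^{ikz}$. Linearization
gives $\partial_zw_1=L_-w_2$ and $\partial_zw_2=-L_+w_1$, where
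\be
L_-=k-2\Delta-\Gamma\varphi_x,\qquad
L_+w=L_-w-2\Gamma\bar I\,u\,\mathcal M(uw)+O(\bar I^2).
\ee
Consider Bloch waves equal to $e^{i\bm\xi\cdot\bm r}$ times a function
$\pi$-periodic in $X$ and $Y$, with fixed $|\bm\xi|=1$ and $\xi_1\xi_2\ne0$. On
this space, $L_\pm$ are smooth bounded $O(\bar I)$ perturbations of $-2-2\Delta$,
whose kernel is spanned by $e^{i\bm\xi\cdot\bm r}$. The vectors
$\bm\xi+\bm e_j$ and $\bm\xi-\bm e_j$ are orthogonal, so the diagonal element of
$w\mapsto2u\mathcal M(uw)$ on this mode is $(a^2+b^2)/2=1$. Also
$\av{\varphi_x}=0$. The semisimple double zero eigenvalue of the linearized flow
therefore splits into the eigenvalues of
\be
\Gamma\bar I\begin{pmatrix}0&\lambda\\1-\lambda&0\end{pmatrix}+O(\bar I^2).
\ee
Since $5/8\le\lambda\le2/3$, this proves (iii). The leading growth rate does not
depend on the direction of $\bm\xi$, unlike that of a single plane wave in the
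same medium~\cite{Saffman}. It vanishes with $\bar I$, so it is compatible with
robust propagation through a crystal of finite length.

In conclusion, we have shown that the square and diamond lattices are two members
of a continuum of families, one for each orientation, and that for $\Gamma\le1$
all of them remain two-dimensional at any level of saturation. At low power, the
orientation fixes the ratio of the two standing waves that form the lattice. We
have not proved uniqueness or stability at finite power, or that $k$ fills the
whole band. For $\Gamma>1$, including the value $11.8$ used to model the
experiment in Ref.~\cite{D05}, our existence result covers low powers only.

\end{document}
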